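\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\pa{\partial}
\def\na{\nabla}
\def\R{\mathbb R}
\def\O{\mathcal O}

\title[Regularity of potentials with rough measures: a short proof]{A short proof of the H\"older and Sobolev regularity of transportation potentials with rough measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jabin and Mellet proved that a Kantorovich potential between two measures which are comparable to the Lebesgue measure above a scale $\delta$ satisfies interior $C^{1,\alpha}$ and $W^{2,1+\eps}$ estimates down to a small scale, equal to $\delta^{1/2}$ in the Sobolev case. We give a short and self-contained proof. An explicit formula produces a smooth convex function, within $C\delta$ of the potential, whose Hessian determinant lies between two positive constants. The $W^{2,1+\eps}$ estimate for this function follows by integrating by parts against its semiconcave envelope. We use no engulfing property, no covering lemma and no result from the regularity theory of the Monge-Amp\`ere equation.
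\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optimal transportation between rough measures}
Let $\Omega,\O\subset\R^n$ be bounded, open and convex, and let $\mu$, $\nu$ be probability measures carried by $\overline\Omega$ and $\overline\O$. Every optimal plan between $\mu$ and $\nu$ for the quadratic cost lives on the graph of the subdifferential of a convex function $\psi$, called a Kantorovich potential. In computations, $\mu$ and $\nu$ are typically sums of Dirac masses with some spacing $\delta$. The potential may then be piecewise affine, and it can only look regular above a length scale that depends on $\delta$.

\subsection{Known regularity results}
Suppose first that $\mu$ and $\nu$ have densities bounded between two positive constants. Then $\det D^2\psi$ is bounded in the same way, and Caffarelli \cite{C91,C92} showed that $\psi\in C^{1,\alpha}_{loc}$. De Philippis and Figalli \cite{DF} obtained $D^2\psi\in L\log L_{loc}$ from a reversed Chebyshev inequality, which they proved by a covering argument with the sections of $\psi$. The $W^{2,1+\eps}_{loc}$ estimate is due to De Philippis, Figalli and Savin \cite{DFS} and to Schmidt \cite{Sch}. For recent developments, see \cite{LYYZ} on the sharp exponent in the plane, \cite{Le} on degenerate equations and \cite{Lyu} on the $2$-Hessian equation.

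For rough measures, a first result in the plane appeared in \cite{JMM}. Jabin and Mellet \cite{JM} then established analogues of the three estimates above in every dimension. Their proof carries out each step of the classical argument at heights larger than $C\delta$. It requires the engulfing property and a Vitali lemma for sections, upper and lower bounds for a nonlocal Laplacian on a section, an enlargement of the contact sets so that $\mu$ and $\nu$ can detect them, a stopping time, and an iteration on shrinking balls. We know of no other proof of their results.

\subsection{Informal presentation of the proof}
We remove the roughness first. For $t$ a fixed multiple of $\delta$, replace the supremum in $\psi(x)=\sup_y(x\cdot y-\psi^*(y))$ by an integral:
\begin{equation}\label{eq:u}
u(x):=t\log\Big(t^{-n/2}\int_{\O}e^{(x\cdot y-\psi^*(y))/t}\,dy\Big).
\end{equation}
The integrand is essentially carried by a section of $\psi^*$ of height $t$, and such a section has volume of order $t^{n/2}$. This one fact gives both $|u-\psi|\le C\delta$ and $C^{-1}\le\det D^2u\le C$. At scale $r$, the second difference quotients of $u$ and $\psi$ differ by at most $C\delta/r^2$, which accounts for the threshold $r=\delta^{1/2}$. What remains is the $W^{2,1+\eps}$ estimate for a smooth function, and we prove it directly in about a page.

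\section{Assumptions and main results}

\subsection{The measures}
The hypotheses are those of \cite{JM}.

\begin{assumption}\label{ass:1}
For some $\delta>0$ and $0<\lambda\le\Lambda$, every ball $B\subset\Omega$ of radius at least $\delta$ satisfies $\lambda|B|\le\mu(B)\le\Lambda|B|$, and every ball $B\subset\O$ of radius at least $\delta$ satisfies $\lambda|B|\le\nu(B)\le\Lambda|B|$.
\end{assumption}

\subsection{The potential and its sections}
We consider a convex function $\psi:\R^n\to\R$, with Legendre transform $\psi^*$, such that
\begin{equation}\label{eq:mass}
\pa\psi(\R^n)\subset\overline\O,\qquad \mu(A)\le\nu(\pa\psi(A)),\qquad \nu(B)\le\mu(\pa\psi^*(B))
\end{equation}
for all Borel sets $A\subset\Omega$ and $B\subset\O$. The two inequalities hold for any Kantorovich potential. The inclusion is the usual normalization, and it implies that $\psi^*=+\infty$ outside $\overline\O$. The sections of $\psi$ are the sets
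\[
S(x,p,t):=\{z\in\R^n\,;\,\psi(z)\le\psi(x)+p\cdot(z-x)+t\},\qquad p\in\pa\psi(x).
\]
We fix a measurable set $\Omega'\subset\Omega$ and $\rho>0$ such that
\begin{equation}\label{eq:rho}
\text{each $x\in\Omega'$ has some $p\in\pa\psi(x)$ with } S(x,p,\rho)\subset\Omega .
\end{equation}

\subsection{Main results}
Let $L$ be an upper bound for the diameters of $\Omega$ and $\O$. For $G\subset\R^n$ and $d>0$ we write $G_d:=\{x\,;\,\mathrm{dist}(x,\R^n\setminus G)>d\}$. We state the result in terms of the second differences
\[
D^2_h\psi(x):=\psi(x+h)+\psi(x-h)-2\psi(x)\ge0 .
\]

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:1}, \eqref{eq:mass} and \eqref{eq:rho} hold. There are $\alpha,\eps\in(0,1)$, depending only on $n$ and $\Lambda/\lambda$, such that for all $d>0$ and $h\in\R^n$,
\begin{align}
\sup_{\Omega'_d}D^2_h\psi&\le C\,(|h|^{1+\alpha}+\delta),\label{eq:holder}\\
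\|D^2_h\psi\|_{L^{1+\eps}(\Omega'_d)}&\le C\,(|h|^2+\delta),\label{eq:sobolev}
\end{align}
where $C=C(n,\lambda,\Lambda,L,\rho,d)$. If the upper bound on $\nu$ extends to the balls that meet $\pa\O$, that is, if
\begin{equation}\label{eq:bdry}
\nu(B_\delta(y))\le\Lambda|B_\delta|\qquad\text{for all }y\in\R^n,
\end{equation}
then both estimates hold on all of $\Omega'$, with $C=C(n,\lambda,\Lambda,L,\rho)$.
\end{theorem}

To recover the statements of \cite{JM}, let $K$ be a radially symmetric probability measure on $\overline B_1$, other than the Dirac mass, and set
\[
\Delta_r\psi(x):=\frac{m_0}{r^2}\int[\psi(x+ry)-\psi(x)]\,dK(y),\qquad m_0:=\frac{2}{\int y_1^2\,dK(y)}.
\]

\begin{corollary}[{\cite[Theorems 2.2, 2.5 and 2.6]{JM}}]\label{cor:JM}
Suppose that Assumption \ref{ass:1}, \eqref{eq:mass} and \eqref{eq:rho} hold. Then, with $C$ depending also on $m_0$ in {\rm(ii)}:
\begin{itemize}
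\item[(i)] If $y\in\Omega'_d$, $q\in\pa\psi(y)$ and $|x-y|\ge\delta^{1/(1+\alpha)}$, then
\[
0\le\psi(x)-\psi(y)-q\cdot(x-y)\le C|x-y|^{1+\alpha}.
\]
\item[(ii)] If $r\ge\delta^{1/2}$, then
\[
\int_{\Omega'_d}(\Delta_r\psi)^{1+\eps}\,dx\le C,\qquad\text{and hence}\qquad\int_{\Omega'_d}\Delta_r\psi\,\log(2+\Delta_r\psi)\,dx\le C.
\]
\end{itemize}
Under \eqref{eq:bdry}, the set $\Omega'_d$ can be replaced by $\Omega'$.
\end{corollary}

\begin{proof}
Since $\psi(2y-x)\ge\psi(y)-q\cdot(x-y)$, the quantity in (i) is at most $D^2_{x-y}\psi(y)$. For (ii), the symmetry of $K$ gives $\Delta_r\psi=\frac{m_0}{2r^2}\int D^2_{ry}\psi\,dK(y)$. By Minkowski's inequality and \eqref{eq:sobolev}, its $L^{1+\eps}$ norm is at most $Cm_0(1+\delta/r^2)$.
\end{proof}

The $C^{1,\alpha}$ and $W^{2,1+\eps}$ theorems of \cite{JM} concern compact subsets of $\Omega'$, so they follow without \eqref{eq:bdry}.\footnote{Their constants involve $\pa\psi(\Omega)$ rather than $\O$. However, $\O$ is convex, contains a ball of radius $\rho/\mathrm{diam}\,\Omega$ (see \eqref{eq:ball}) and has $\nu$-mass at most one. Its diameter is thus bounded in terms of $n,\lambda,\rho,\mathrm{diam}\,\Omega$ once $\delta\le\rho/(2\,\mathrm{diam}\,\Omega)$. For larger $\delta$ the estimates only express that $\psi$ is Lipschitz.} The $L\log L$ bound is stated there on all of $\Omega'$, and for that statement Assumption \ref{ass:1} has to be read as including \eqref{eq:bdry}. This is how it is used in \cite[proof of Proposition B.1]{JM}, and Appendix \ref{app} shows that the bound on all of $\Omega'$ can fail otherwise. Finally, for densities bounded above and below we may let $\delta\to0$ in \eqref{eq:sobolev}. This gives $\psi\in W^{2,1+\eps}$, and in particular \cite[Theorem 2.4]{JM}.

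\subsection{What is new and what is borrowed}
The results are those of Jabin and Mellet. The simplification comes from two steps, which we have not found in the literature.
\begin{itemize}
\item \emph{Reduction to a smooth function.} Formula \eqref{eq:u} replaces all the nonlocal estimates and the enlargement of contact sets. The formula itself is the classical logarithmic Laplace transform. The link between its Hessian determinant and volumes is central to Klartag's work \cite{Kl}, and the transform is a basic tool in entropic optimal transport (see e.g. \cite{GS}).
\item \emph{A reversed Chebyshev inequality without coverings.} We obtain the inequality of \cite{DF}, up to a harmless error, by applying the Laplacian and the linearized Monge-Amp\`ere operator to an envelope of Lasry-Lions type \cite{LL}. Testing against a truncation is a known route to higher integrability \cite{Lew}, and our last integration is Gehring's \cite{Ge}. In a related spirit, \cite{Lyu} compares with solutions of auxiliary Dirichlet problems whose Laplacian is controlled by a threshold, and \cite{Le} exploits divergence-free tensors.
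\end{itemize}
Our only statement about sections, Proposition \ref{prop:sec}, is a version for $\psi^*$ of \cite[Propositions 7.5 and 7.6]{JM}, which go back to \cite{C91} when $\delta=0$. We prove it in full. The idea of using polar bodies for this purpose is taken from \cite{JM}.

\medskip
\noindent{\bf Outline of the paper:}
Section \ref{sec:prelim} fixes notation and states Proposition \ref{prop:sec}, from which Section \ref{sec:holder} deduces \eqref{eq:holder}. Section \ref{sec:smooth} treats smooth functions, and Section \ref{sec:rough} completes the proof of Theorem \ref{thm:main}. Proposition \ref{prop:sec} is proved in Section \ref{sec:sec}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A constant is \emph{universal} if it depends only on $n$ and $\Lambda/\lambda$. The symbols $\lesssim$ and $\sim$ denote inequalities up to universal factors. Constants called $C$ may depend on $n,\lambda,\Lambda,L,\rho,d$, but never on $\delta$. Since $\pa\psi(\R^n)\subset\overline\O$,
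\begin{equation}\label{eq:trivial}
D^2_h\psi\le L|h|\qquad\text{in }\R^n.
\end{equation}
Theorem \ref{thm:main} is therefore obvious when $\delta\ge1/C$ or $|h|\ge1/C$.

The polar of a set $Q$ is $Q^\circ:=\{x\,;\,x\cdot y\le1\text{ for all }y\in Q\}$. If $Q$ is closed, convex and contains $0$, then $Q^{\circ\circ}=Q$. If it is moreover bounded with nonempty interior, John's lemma provides a point $z$ and a closed ellipsoid $E$ centered at $0$ such that
\begin{equation}\label{eq:john}
z+E\subset Q\subset z+nE,\qquad\text{and so}\qquad Q\subset Q-Q\subset2nE.
\end{equation}
For such an ellipsoid, $|E|\,|E^\circ|=|B_1|^2$.

\subsection{From balls to convex sets}

\begin{lemma}\label{lem:convex}
Let $Q$ be a compact convex set containing a ball of radius $2\delta$. If $Q\subset\Omega$, then $\mu(Q)\ge2^{-n}\lambda|Q|$. If $Q+B_{2\delta}\subset\Omega$, then $\mu(Q)\le2^n\Lambda|Q|$. The same holds for $\nu$ and $\O$, and under \eqref{eq:bdry} the upper bound on $\nu(Q)$ requires no inclusion.
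\end{lemma}

\begin{proof}
We may assume $B_{2\delta}\subset Q$, so that $\frac12Q+B_\delta\subset Q$ and $Q+B_\delta\subset2Q$. The claims follow from Fubini's theorem, which gives
\[
\int_{\frac12Q}\mu(B_\delta(x))\,dx\le|B_\delta|\,\mu(Q)\le\int_{Q+B_\delta}\mu(B_\delta(x))\,dx.\qedhere
\]
\end{proof}

\subsection{Sections of the Legendre transform}
Let $x_0\in\Omega'$ and let $p_0\in\pa\psi(x_0)$ be given by \eqref{eq:rho}. By translating $(\Omega,\mu)$ and $(\O,\nu)$ and subtracting an affine function from $\psi$, we can arrange that $x_0=p_0=0$ and $\psi(0)=0$. We then say that $\psi$ is \emph{normalized at $x_0$}. In that case $\psi$ and $\psi^*$ are nonnegative and vanish at $0$, the sets $\Omega$ and $\O$ lie in $B_L$, and $\psi$ is $L$-Lipschitz. We write
\[
S_t:=\{\psi\le t\},\qquad S^*_t:=\{\psi^*\le t\}\subset\overline\O .
\]
These sets satisfy the classical inclusions
\begin{equation}\label{eq:polar}
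t\,(S_t)^\circ\subset S^*_t,\qquad t\,(S^*_t)^\circ\subset S_t .
\end{equation}
Indeed, suppose that $x\cdot y\le t$ for all $x\in S_t$. If $x\notin S_t$, then $tx/\psi(x)\in S_t$ by convexity, so $x\cdot y\le\psi(x)$. Thus $x\cdot y-\psi(x)\le t$ for all $x$, that is, $y\in S_t^*$. The second inclusion is proved in the same way. Since $S_\rho\subset\Omega\subset B_L$, the first one gives
\begin{equation}\label{eq:ball}
B_{t/L}\subset S_t^*\subset\overline\O\qquad\text{for }0<t\le\rho.
\end{equation}

The measures enter the proof only through the next proposition. We set
\[
t_0:=8nL\delta .
\]

\begin{proposition}\label{prop:sec}
There are a universal $\alpha\in(0,1)$ and $t_1=t_1(n,\lambda,\Lambda,L,\rho,d)>0$ such that, if $\psi$ is normalized at a point of $\Omega'_d$ and $t_0\le t\le t_1$, then
\[
|S_t^*|\sim t^{n/2}\qquad\text{and}\qquad S^*_{t/2}\subset2^{-\frac{\alpha}{1+\alpha}}S^*_t .
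\]
Under \eqref{eq:bdry} this holds at every point of $\Omega'$, with $t_1$ independent of $d$.
\end{proposition}

\section{H\"older regularity: Proof of \eqref{eq:holder}}\label{sec:holder}

Normalize $\psi$ at a point of $\Omega'_d$. For $t_0\le t\le t_1$, let $k$ be the largest integer with $2^kt\le t_1$. Applying Proposition \ref{prop:sec} $k$ times and using $S^*_{2^kt}\subset\overline B_L$, we find
\begin{equation}\label{eq:diam}
|y|\le L\,(2t/t_1)^{\frac\alpha{1+\alpha}}=Ct^{\frac\alpha{1+\alpha}}\qquad\text{for all }y\in S_t^* .
\end{equation}
This is obvious for $t>t_1$, so it holds for all $t\ge t_0$. By \eqref{eq:polar}, we then have $\psi(x)\le t$ whenever $t\ge t_0$ and $C|x|\le t^{1/(1+\alpha)}$. In other words,
\begin{equation}\label{eq:pointwise}
0\le\psi(x)\le C\,(|x|^{1+\alpha}+\delta)\qquad\text{for all }x\in\R^n.
\end{equation}
Adding the cases $x=h$ and $x=-h$ gives \eqref{eq:holder}. \qed

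\section{The smooth case: A reversed Chebyshev inequality}\label{sec:smooth}

This section is independent of the rest of the paper. Its constants $C$ depend on the parameters in the following statement.

\begin{proposition}\label{prop:smooth}
Let $u\in C^\infty(\R^n)$ be convex with $|\na u|\le L$, and let $G$ be an open set of diameter at most $L$. Assume that, for some $0<a\le b$, $H>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:hyp}
a\le\det D^2u\le b\quad\text{and}\quad D_h^2u\le H|h|^{1+\alpha}\qquad\text{in $G$, for all }h\in\R^n.
\end{equation}
Then, with $\eps:=\min\{\alpha,\frac{a}{16n^2b}\}$,
\[
\int_{G_d}(\Delta u)^{1+\eps}\,dx\le C(n,a,b,H,\alpha,L,d).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The envelope.} For $M\ge1$, let $\Gamma$ be the convex envelope of $w:=\frac M2|x|^2-u$, and set
\[
u_M:=\tfrac M2|x|^2-\Gamma\ge u,\qquad F:=\{u_M>u\}.
\]
The usual formula for a convex envelope reads
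\begin{equation}\label{eq:env}
u_M(x)=\sup\sum_i\theta_i\Big(u(x+h_i)-\frac M2|h_i|^2\Big),
\end{equation}
the supremum being over finite families with $\theta_i\ge0$, $\sum\theta_i=1$ and $\sum\theta_ih_i=0$. Hence $u_M$ is convex. As $\Gamma$ is convex too, $u_M$ is $C^{1,1}$ and $0\le D^2u_M\le MI$. We claim that
\begin{equation}\label{eq:dicho}
D^2u_M=D^2u\quad\text{a.e. outside }F,\qquad \Delta u_M\ge M\quad\text{a.e. in }F.
\end{equation}
Outside $F$ the function $u_M-u$ is at its minimum, so the locally Lipschitz map $\na(u_M-u)$ vanishes there. This gives the first claim. For $x\in F$, let $\ell$ be the tangent affine function to $\Gamma$ at $x$. The infimum of $w-\ell$ is $0$, and it is attained at some $x_1$ because $w$ is superlinear. Since $w(x)>\ell(x)$, we have $x_1\neq x$, and $\Gamma=\ell$ on $[x,x_1]$. So $D^2u_M(x)$, if it exists, has the eigenvalue $M$.

For $x\in G$, convexity and \eqref{eq:hyp} give $u(x+h)\le u(x)+\na u(x)\cdot h+H|h|^{1+\alpha}$. Inserting this in \eqref{eq:env}, we get
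\begin{equation}\label{eq:gap}
0\le u_M-u\le\max_{s\ge0}\Big(Hs^{1+\alpha}-\frac M2s^2\Big)=CM^{-\frac{1+\alpha}{1-\alpha}}\le CM^{-1-2\alpha}\qquad\text{in }G.
\end{equation}

\emph{Step 2: Integration by parts.} Fix $\eta\in C_c^\infty(G)$ with $0\le\eta\le1$, $\eta=1$ on $G_d$ and $|D^2\eta|\le C$, and let $dm:=\eta\,dx$. Let $U\ge0$ be the cofactor matrix of $D^2u$, whose rows are divergence free. Both $\Delta u$ and $\Tr\,U$ are at most $\det(I+D^2u)$. The integral of this determinant over $G$ is the volume of the image of $G$ under the injective map $x\mapsto x+\na u(x)$, so
\begin{equation}\label{eq:L1}
\int_G(\Delta u+\Tr\,U)\,dx\le C.
\end{equation}
Let $A$ be either $I$ or $U$. We integrate by parts twice and use \eqref{eq:dicho}, \eqref{eq:gap} and \eqref{eq:L1}:
\begin{equation}\label{eq:ibp}
\Big|\int_F\Tr\big(A\,(D^2u_M-D^2u)\big)\,dm\Big|=\Big|\int(u_M-u)\,\Tr(A\,D^2\eta)\,dx\Big|\le CM^{-1-2\alpha}.
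\end{equation}

Take first $A=I$. Since $\Delta u_M\le nM$, the set $\{\Delta u>nM\}$ lies in $F$ up to a null set, and
\begin{equation}\label{eq:first}
\int_{\{\Delta u>nM\}}\Delta u\,dm\le nM\,m(F)+CM^{-1-2\alpha}.
\end{equation}

Take next $A=U$. In $G$ we have $\Tr(UD^2u)=n\det D^2u\le nb$ and $U=(\det D^2u)(D^2u)^{-1}\ge\frac a{\Delta u}I$. Since $D^2u_M\ge0$, and $\Delta u_M\ge M$ a.e. in $F$,
\[
\int_F\frac{aM}{\Delta u}\,dm\le nb\,m(F)+CM^{-1-2\alpha}.
\]
Set $c:=a/(2nb)$. The integrand is at least $2nb$ where $\Delta u\le cM$, so that part of $F$ has measure at most $\frac12m(F)+CM^{-1-2\alpha}$. Therefore $m(F)\le2m(\{\Delta u>cM\})+CM^{-1-2\alpha}$, and \eqref{eq:first} becomes the reversed Chebyshev inequality
\begin{equation}\label{eq:cheb}
\int_{\{\Delta u>nM\}}\Delta u\,dm\le2nM\,m(\{\Delta u>cM\})+CM^{-2\alpha}\qquad\text{for all }M\ge1.
\end{equation}

\emph{Step 3: Integration in $M$.} The quantity $J:=\int(\Delta u)^{1+\eps}\,dm$ is finite because $u$ is smooth. Multiply \eqref{eq:cheb} by $\eps M^{\eps-1}$ and integrate over $M\ge1$. By Fubini's theorem, and since $\eps\le\alpha$,
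\[
n^{-\eps}J-\int\Delta u\,dm\le2n\eps\,c^{-1-\eps}J+C.
\]
With $q:=n/c$ we have $\eps\le\frac1{8q}$, so $2n\eps c^{-1-\eps}=2\eps q^{1+\eps}n^{-\eps}\le\frac14q^{1/(8q)}n^{-\eps}\le\frac12n^{-\eps}$. In view of \eqref{eq:L1}, we conclude that $J\le C$.
\end{proof}

\section{The rough case: Proof of Theorem \ref{thm:main}}\label{sec:rough}

\subsection{Smoothing the potential}
By \eqref{eq:trivial} we may assume that $t_0\le t_1$. Define $u$ by \eqref{eq:u} with $t=t_0$. Equivalently,
\[
u(x)-\psi(x)=t\log\Big(t^{-n/2}\int e^{-V_x(y)}\,dy\Big),\qquad V_x(y):=\frac{\psi(x)+\psi^*(y)-x\cdot y}t\ge0 .
\]
The integral is positive and finite by \eqref{eq:ball}. Differentiating \eqref{eq:u} shows that $\na u(x)$ is the barycenter, and $tD^2u(x)$ the covariance matrix, of the probability density proportional to $e^{-V_x}$. In particular $u$ is smooth and convex on $\R^n$, and $\na u(\R^n)\subset\overline\O$.

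\begin{lemma}\label{lem:u}
In $\Omega'_d$ we have $|u-\psi|\le C\delta$, $\ \det D^2u\sim1\ $ and $\ \|D^2u\|\le C\delta^{\frac{\alpha-1}{1+\alpha}}$.
\end{lemma}

\begin{proof}
Normalizing $\psi$ at $x\in\Omega'_d$ only translates $V_x$, which becomes $V=\psi^*/t$. Apply \eqref{eq:john} to $Q=S_t^*=\{V\le1\}$, and write $E=T\overline B_1$ with $T$ symmetric and positive definite. Proposition \ref{prop:sec} and \eqref{eq:diam} give
\begin{equation}\label{eq:T}
\det T\sim t^{n/2},\qquad\|T\|\le Ct^{\frac\alpha{1+\alpha}} .
\end{equation}
If $V(y)<\infty$, then $y/(1+V(y))\in Q\subset2nE$ by convexity. Hence
\[
e^{-1}\chi_{z+E}(y)\le e^{-V(y)}\le e^{1-|T^{-1}y|/(2n)} .
\]
In the variable $T^{-1}y$, the function $e^{-V}$ is thus bounded below by $e^{-1}$ on a unit ball and bounded above by a fixed exponential. In that variable, its mass and the eigenvalues of its covariance matrix are $\sim1$. Returning to $y$, we find $\int e^{-V}dy\sim\det T$, and $tD^2u(x)\sim T^2$ as quadratic forms. The three claims now follow from \eqref{eq:T}.
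\end{proof}

\subsection{Sobolev regularity: Proof of \eqref{eq:sobolev}}
We may assume that $0\in\O$, so that $|\na u|\le L$. Let us check that $D_h^2u\le C|h|^{1+\alpha}$ in $G:=\Omega'_{2d}$. For $|h|>d$ this follows from the Lipschitz bound. For $|h|\le d$, Lemma \ref{lem:u} and \eqref{eq:holder} give
\[
D^2_hu\le C\,(|h|^{1+\alpha}+\delta)\qquad\text{and}\qquad D_h^2u\le C|h|^2\delta^{\frac{\alpha-1}{1+\alpha}} .
\]
We use the first bound if $|h|^{1+\alpha}\ge\delta$ and the second otherwise. Proposition \ref{prop:smooth} now yields $\|\Delta u\|_{L^{1+\eps}(\Omega'_{3d})}\le C$ with $\eps$ universal. For $x\in\Omega'_{4d}$ and $|h|\le d$, Taylor's formula gives
\[
D^2_h\psi(x)\le D_h^2u(x)+C\delta\le|h|^2\int_{-1}^1\Delta u(x+sh)\,ds+C\delta .
\]
By Minkowski's inequality, and by \eqref{eq:trivial} when $|h|>d$, we obtain \eqref{eq:sobolev} on $\Omega'_{4d}$. This suffices, since $d$ is arbitrary. \qed

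\subsection{The estimates on all of $\Omega'$}
Assume \eqref{eq:bdry} and normalize $\psi$ at any point of $\Omega'$. By the last sentence of Proposition \ref{prop:sec}, the bound \eqref{eq:pointwise} holds with $C=C(n,\lambda,\Lambda,L,\rho)$. Let $s\le\rho/L$ be small, depending on the same quantities. By \eqref{eq:trivial} we may assume $\delta\le s^{1+\alpha}$.

Let $x\in B_s\subset S_\rho\subset\Omega$ and $p\in\pa\psi(x)$. Then $s|p|\le\sup_{B_{2s}}\psi\le Cs^{1+\alpha}$. So for $z\in\pa\Omega$ and $s$ small,
\[
\psi(x)+p\cdot(z-x)+\tfrac\rho2\le p\cdot z+\tfrac\rho2\le\rho<\psi(z).
\]
The convex set $S(x,p,\rho/2)$ contains $x$ and misses $\pa\Omega$, so it lies in $\Omega$. Thus $\Omega'+B_s$ satisfies \eqref{eq:rho} with $\rho/2$, and we apply \eqref{eq:holder} and \eqref{eq:sobolev} to this set with $d=s/2$. \qed

\section{Properties of sections: Proof of Proposition \ref{prop:sec}}\label{sec:sec}

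Let $N\ge4n$ be a universal constant, to be fixed in Step 4, and set
\[
t_1:=\min\Big\{\frac\rho{N+1},\frac{\rho d}{2L}\Big\}.
\]
The implicit constants below do not depend on $N$. Fix $t\in[t_0,t_1]$, so that $S_{(N+1)t}\subset\Omega$. Put $Q:=S^*_t$ and let $z$, $E$ be as in \eqref{eq:john}. By \eqref{eq:ball} we have $B_{8n\delta}\subset B_{t/L}\subset Q\subset2nE$. We also have $E\subset Q-Q\subset\overline B_L$.

\medskip
\noindent\emph{Step 1: $\nu(Q)\le2^n\Lambda|Q|$.} Under \eqref{eq:bdry} this is immediate from Lemma \ref{lem:convex}, and $d$ is not used anywhere else. In general we must check that $Q+B_{2\delta}\subset\O$. Let $y\in Q$ and let $e$ be a unit vector. The point $de$ lies in $\Omega'$; let $p\in\pa\psi(de)$ be given by \eqref{eq:rho}. Then $de\cdot y\le\psi(de)+t\le de\cdot p+t$. Moreover $B_{\rho/L}(p)\subset\overline\O$, by \eqref{eq:ball} applied at the point $de$. Hence
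\[
e\cdot y\le\sup_{y'\in\O}e\cdot y'-\frac\rho L+\frac td\le\sup_{y'\in\O}e\cdot y'-\frac\rho{2L}.
\]
As $e$ is arbitrary and $\O$ is convex, $B_{2\delta}(y)\subset B_{\rho/(2L)}(y)\subset\O$.

\medskip
\noindent\emph{Step 2: $|E|\lesssim|tE^\circ|$.} Let $y\in z+\frac12E$ and $x\in\pa\psi^*(y)$. Since $0\le\psi^*\le t$ on $y+\frac12E$, we have $x\in2tE^\circ$, and then $\psi(x)\le x\cdot y\le4nt$. Thus
\[
\pa\psi^*(z+\tfrac12E)\subset W:=2tE^\circ\cap S_{4nt}.
\]
Both $z+\frac12E$ and $W$ contain a ball of radius $2\delta$. The first lies in $\O$, while $W+B_{2\delta}\subset S_{(4n+1)t}\subset\Omega$. By Lemma \ref{lem:convex} and \eqref{eq:mass},
\[
\lambda|E|\lesssim\nu(z+\tfrac12E)\le\mu(W)\lesssim\Lambda|tE^\circ| .
\]

\medskip
\noindent\emph{Step 3: The volume of $Q$.} Fix $y_0\in S^*_{t/2}$ and define
\[
P:=\tfrac t4\,(Q-y_0)^\circ,\qquad P_N:=\{x\in P\,;\,x\cdot y_0\le Nt\}.
\]
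Let $x\in P$ and $y\in\pa\psi(x)$. The convex function $y'\mapsto\psi^*(y')-x\cdot y'$ is minimal at $y$, so
\[
\psi^*(y')\le\psi^*(y_0)+x\cdot(y'-y_0)\le\tfrac34t\qquad\text{for all }y'\in[y_0,y]\cap Q.
\]
Thus $\psi^*$, which is finite and continuous on $[y_0,y]$, never takes the value $t$ there. It follows that $y\in Q$, and that $\psi(x)\le x\cdot y\le x\cdot y_0+\frac t4$. We have shown that
\[
\pa\psi(P_N)\subset Q\qquad\text{and}\qquad P_N\subset S_{(N+1)t}\subset\Omega .
\]
Furthermore $P_N$ contains $\frac t4(Q-Q)^\circ$, hence both $\frac t{8n}E^\circ$ and $B_{2\delta}$. Lemma \ref{lem:convex}, \eqref{eq:mass} and Step 1 give $\lambda|P_N|\lesssim\mu(P_N)\le\nu(Q)\lesssim\Lambda|Q|$. Together with Step 2,
\begin{equation}\label{eq:chain}
|tE^\circ|\lesssim|P_N|\lesssim|Q|\lesssim|E|\lesssim|tE^\circ| .
\end{equation}
All these volumes are therefore comparable, and $|Q|^2\sim|E|\,|tE^\circ|\sim t^n$.

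\medskip
\noindent\emph{Step 4: The inclusion.} If $x\in P_N$ lies on the boundary of $stE^\circ$, then the convex hull of $x$ and $\frac t{8n}E^\circ$ is a subset of $P_N$ of volume $\gtrsim s\,|tE^\circ|$. So \eqref{eq:chain} forces $P_N\subset C_1tE^\circ$, with $C_1$ universal and independent of $N$. Since $y_0\in2nE$, we get $x\cdot y_0\le2nC_1t$ on $P_N$.

We now fix $N:=2nC_1+4n$. The convex set $P$ contains $0$ and does not meet the hyperplane $\{x\cdot y_0=Nt\}$, so $P=P_N$. This says that $\frac{y_0}{4N}\in(Q-y_0)^{\circ\circ}=Q-y_0$. As $y_0\in S^*_{t/2}$ was arbitrary,
\[
\Big(1+\frac1{4N}\Big)S^*_{t/2}\subset S^*_t .
\]
Finally $1<1+\frac1{4N}<\sqrt2$, so this factor equals $2^{\alpha/(1+\alpha)}$ for a universal $\alpha\in(0,1)$. \qed

\appendix

\section{The role of condition \eqref{eq:bdry}}\label{app}

This appendix is not used in the proofs. It shows that if $\nu$ is left uncontrolled on $\pa\O$, then the $L\log L$ bound on all of $\Omega'$ fails, even with $\Omega,\O,\lambda,\Lambda,\rho$ fixed. The example is a regularization of a singular solution of Caffarelli \cite{C93}.

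Write $y=(y',y_4)\in\R^3\times\R$ and $s=|y'|$, and let $\O:=\{s<1,\ |y_4|<\frac1{12}\}$. For $0<\tau<\frac12$ define
\[
v(y):=g(s)+k(s)\,y_4^2,\qquad k(s):=\tau^3+(s-\tau)_+^2,\qquad g'(s)^3:=\int_0^s\frac{3\sigma^2}{k(\sigma)}\,d\sigma,
\]
with $g(0)=0$, so that $kg'^2g''=s^2$. For $s\le\tau$ we have $v=\frac{|y'|^2}{2\tau}+\tau^3y_4^2$. For $\tau<s<1$ we have $1\le g'^3\le7+3\pi\sqrt\tau<14$ and $\frac14k'^2\le k\le s^2$, hence $g''\ge\frac19$. There, $D^2v$ splits into the double eigenvalue $(g'+k'y_4^2)/s$ and a $2\times2$ block with positive diagonal and determinant
\[
2k\,(g''+2y_4^2)-4k'^2y_4^2\in[kg'',3kg''].
\]
So $v$ is $C^{1,1}$ and uniformly convex, with $1\le\det D^2v\le4$ and $|\na v|\le3$ in $\O$.

Let $\psi(x):=\max_{y\in\overline\O}(x\cdot y-v(y))$, let $\mu$ be the uniform probability measure on $\Omega:=B_4$, and let $\nu:=\na\psi_\#\mu$. Inside $\O$ the measure $\nu$ has density $\det D^2v/|\Omega|$. Thus \eqref{eq:mass} and Assumption \ref{ass:1} hold for every $\delta>0$, uniformly in $\tau$. Set $\Omega':=\{|x'|<\frac12,\ |x_4|<\frac{\tau^3}{12}\}$. On $2\Omega'$ we have $\psi=\frac\tau2|x'|^2+\frac{x_4^2}{4\tau^3}$. If $x\in\Omega'$, $p=\na\psi(x)$ and $|z|\ge4$, then $y=p+\frac z{24|z|}$ lies in $\O$, and
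\[
\psi(z)-\psi(x)-p\cdot(z-x)\ge z\cdot(y-p)-v(y)+v(p)\ge\tfrac1{24}.
\]
So \eqref{eq:rho} holds with $\rho=\frac1{25}$. But for $\delta^{1/2}<r<\frac{\tau^3}{12}$ we have $\Delta_r\psi=\Delta\psi\ge\frac1{2\tau^3}$ on $\Omega'$, while $|\Omega'|\sim\tau^3$. Therefore $\int_{\Omega'}\Delta_r\psi\log(2+\Delta_r\psi)\,dx\gtrsim\log(1/\tau)$, which is unbounded as $\tau\to0$.

\end{document}
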